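\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\CH}[1][n]{\ensuremath{\mathbb{C}H^{#1}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\II}{I\!I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Submanifolds with constant principal curvatures]
{Submanifolds with constant principal curvatures\\ in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of real hypersurfaces in $\CH$ with at most three distinct constant principal curvatures to submanifolds of any codimension whose principal curvatures do not depend on the unit normal vector. In odd codimension $k\geq3$ we classify these submanifolds for any number of principal curvatures. In even codimension we do so provided that the principal curvatures are not all simple.
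\end{abstract}

\maketitle

\section{Introduction}

The orbits of a cohomogeneity one action have a particularly simple extrinsic geometry. A principal orbit is a hypersurface with constant principal curvatures. On a singular orbit the group acts transitively on the unit normal vectors, so all of them have the same principal curvatures. It is natural to ask how far these properties characterize the orbits.

Following Berndt and Sanmart\'{\i}n-L\'opez \cite{BS}, we call a submanifold of codimension $k\geq2$ a \emph{CPC submanifold} if its principal curvatures, counted with multiplicities, are the same for all unit normal vectors at all points. We denote by $g$ the number of distinct principal curvatures. In a real space form these are precisely the submanifolds whose tubes are isoparametric. In particular, by Cartan's work \cite{Ca38}, the CPC submanifolds of a real hyperbolic space are totally geodesic.

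This paper concerns the complex hyperbolic space $\CH$, $n\geq2$. We first recall some results on real hypersurfaces with constant principal curvatures. Montiel \cite{Mo85} treated $g=2$ for $n\geq3$, and Berndt \cite{Be89} treated Hopf hypersurfaces. Berndt and D\'{\i}az-Ramos obtained the classification for $g\leq3$, in \cite{BD06} for $n\geq3$ and in \cite{BD07} for $n=2$. D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD11} settled the case where the Hopf vector field has two nontrivial projections onto the principal curvature spaces. All these hypersurfaces are open parts of the homogeneous ones, which were listed by Berndt and Tamaru \cite{BT07}. The isoparametric hypersurfaces of $\CH$ were classified in \cite{DDS17}.

In $\CH$ the problem in higher codimension does not reduce to these results. The tubes around a CPC submanifold need not be isoparametric or have constant principal curvatures, as a totally geodesic $\R H^m$ with $0<m<n$ already shows. There are also CPC submanifolds which are not totally geodesic. They were constructed by Berndt and Br\"uck \cite{BB01} as follows.

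Let $\mathfrak a\oplus\mathfrak z\oplus\mathfrak v$ be the solvable part of an Iwasawa decomposition of $\mathfrak{su}(1,n)$ with base point $o\in\CH$. Here $\mathfrak z$ is the center of the Heisenberg algebra $\mathfrak z\oplus\mathfrak v$ and $\mathfrak v\cong\C^{n-1}$. Let $\mathfrak w\subset\mathfrak v$ be a subspace whose orthogonal complement has dimension $k$ and constant K\"ahler angle $\varphi\in(0,\pi/2]$. The orbit through $o$ of the connected group with Lie algebra $\mathfrak a\oplus\mathfrak z\oplus\mathfrak w$ is a ruled minimal submanifold $W^{2n-k}_\varphi$. For $k\geq2$ it is a CPC submanifold with $g=3$.

Two earlier results are closest to ours. Berndt and D\'{\i}az-Ramos \cite{BD06,BD09} characterized $W^{2n-k}_\varphi$ by its whole second fundamental form, including its position relative to the complex structure. Cidre-D\'{\i}az and Dom\'{\i}nguez-V\'azquez \cite{CD26} classified the homogeneous minimal submanifolds of $\CH$, which include the homogeneous CPC submanifolds. Our theorem prescribes neither the principal curvatures nor the K\"ahler angles, and it assumes neither homogeneity nor completeness.

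\begin{theorem}\label{main}
Let $M$ be a connected CPC submanifold of $\CH$ of dimension $d\geq1$ and codimension $k\geq2$. If $k$ is even, assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] some principal curvature has multiplicity at least two;
\item[(ii)] $d=2$;
\item[(iii)] $k\geq4$, and $d$ is not divisible by $\max\{8,2^{k/2}\}$.
\end{enumerate}
Then $M$ is holomorphically congruent to an open part of
\begin{enumerate}
\item[(a)] a totally geodesic $\CH[d/2]$ or $\R H^d$, or
\item[(b)] $W^{2n-k}_\varphi$, where $k\leq n-1$, $\varphi\in(0,\pi/2]$, and $\varphi=\pi/2$ if $k$ is odd.
\end{enumerate}
In particular, $g\in\{1,3\}$.
\end{theorem}

All the submanifolds in (a) and (b) are homogeneous CPC submanifolds, so the classification is complete in every odd codimension $k\geq3$. If $k$ is even and $g\leq3$, then (i) or (ii) holds because $d$ is even. Together with \cite{Mo85,BD06,BD07}, this removes the restriction on the codimension from the main theorem of \cite{BD06}.

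\begin{corollary}
Let $M\subset\CH$, $n\geq2$, be a connected real hypersurface with constant principal curvatures or a connected CPC submanifold of any codimension $k\geq 2$. If $g\leq3$, then $M$ is an open part of a homogeneous submanifold, namely of one of the hypersurfaces listed in \cite{BD06,BD07} or of one of the submanifolds in {\rm(a)} and {\rm(b)}.
\end{corollary}

We do not settle the case where $k$ is even, $g=d\geq4$, and either $k=2$ or $d$ is divisible by $\max\{8,2^{k/2}\}$. We know of no example of this kind.

The paper is organized as follows. In Section \ref{prelim} we show that every CPC submanifold extends to a complete one, and we describe its lift to anti-de Sitter space. In Section \ref{ruled} we characterize $W^{2n-k}_\varphi$ among CPC submanifolds by the rank of its shape operators. In Section \ref{princurv} we prove that a multiple principal curvature must be zero and forces this rank to be at most two. In Section \ref{proofmain} we use volume growth to deal with simple principal curvatures in odd codimension, and we complete the proof.

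\section{Preliminaries}\label{prelim}

We normalize the holomorphic sectional curvature of $\CH$ to be $-4$. Let $J$ be the complex structure and $\omega(X,Y)=\ip{JX}{Y}$. The curvature tensor is
\[
\bar R(X,Y)W=\ip XWY-\ip YWX+\omega(X,W)JY-\omega(Y,W)JX+2\omega(X,Y)JW.
\]
Throughout, $M$ is a connected immersed CPC submanifold of dimension $d$ and codimension $k\geq2$. We write $\nu M$ for its normal bundle, $\II$ for its second fundamental form and $S_\xi$ for its shape operators. The induced connections are all denoted by $\nabla$, and $\ominus$ denotes orthogonal complement. For $X\in TM$ and $\xi\in\nu M$ we put $NX=(JX)^\perp$ and $P\xi=(J\xi)^\top$, so that $P=-N^*$. The Gau\ss\ and Codazzi equations read
\begin{gather*}
R(X,Y)W=(\bar R(X,Y)W)^\top+S_{\II(Y,W)}X-S_{\II(X,W)}Y,\\
(\nabla_X\II)(Y,W)-(\nabla_Y\II)(X,W)=\omega(X,W)NY-\omega(Y,W)NX+2\omega(X,Y)NW.
\end{gather*}
We refer to the latter as the Codazzi equation for $(X,Y,W)$.

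As $S_{-\xi}=-S_\xi$, the principal curvatures are symmetric about zero. Hence $M$ is minimal, and therefore real analytic \cite{Mo58}. It is thus enough to prove the conclusion of Theorem \ref{main} for some nonempty open subset of $M$.

\begin{proposition}\label{complete}
Consider the CPC submanifolds of $\CH$ with given principal curvatures and multiplicities.
\begin{enumerate}
\item[(a)] For each $j$ there is a constant which bounds $|\nabla^j\II|$ on all of them.
\item[(b)] Each of them extends analytically to a complete one.
\item[(c)] Each sequence of them with base points has a subsequence which, up to holomorphic isometries and after extension, converges smoothly near the base points to another one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal A_j$ consist of the universal polynomial expressions in $\II,\dots,\nabla^j\II$ and in the components of $J$ with respect to $TM\oplus\nu M$, and let $\mathcal A_{-1}=\R$. The covariant derivatives of the components of $J$ lie in $\mathcal A_0$. Minimality, the Codazzi equation and the Ricci identity give Simons' formula $\Delta\II\in\mathcal A_0$. Commuting derivatives then gives $\Delta\nabla^j\II\in\mathcal A_j$, and so $\Delta\mathcal A_{j-1}\subset\mathcal A_j$. Since $|\II|^2$ is constant, induction with
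\[
2|\nabla^{j+1}\II|^2=\Delta|\nabla^j\II|^2-2\ip{\Delta\nabla^j\II}{\nabla^j\II}
\]
shows that $|\nabla^j\II|^2\in\mathcal A_{j-1}$ for all $j$. This proves (a).

Next we express $\nabla^d\II$ through lower derivatives. Modulo $\mathcal A_{d-1}$ it equals its total symmetrization $T$. Let $f$ be the minimal polynomial of the shape operators of unit normals, and let $\xi_1,\dots,\xi_k$ be an orthonormal normal frame. Differentiate $f(S_{\xi_j})=0$ along geodesics $d$ times, using parallel frames. The result is a linear system for $T$ whose coefficients are polynomial in $\II$ and whose right-hand side lies in $\mathcal A_{d-1}$. As $f$ has simple roots, the homogeneous system implies $\ip{T(e,e,X,\dots,X)}{\xi_j}=0$ for all $X$ and all eigenvectors $e$ of $S_{\xi_j}$. This forces $T=0$, because $T$ has more than $d$ arguments. Hence $\nabla^d\II$ is a rational function of the lower order data. The denominator depends only on $\II$ and has no zero on the compact set of second fundamental forms with the given principal curvatures.

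Consider the geodesic of $M$ whose initial velocity has coordinates $v\in\R^d$ in an adapted orthonormal frame. Along it, the parallel adapted frame and the components of $\II,\dots,\nabla^{d-1}\II$ solve a fixed analytic ordinary differential equation with parameter $v$. By (a), the initial data lie in a compact set modulo holomorphic isometries. So there is a uniform $\varepsilon>0$ such that the solutions define an analytic immersion $\{|v|<\varepsilon\}\to\CH$ which depends continuously on the initial data. This immersion agrees near $0$ with the exponential map of $M$, and by analyticity it is CPC. This proves (c). It also shows that in the maximal analytic continuation of $M$ every geodesic can be prolonged by the length $\varepsilon$, which proves (b).
\end{proof}

Let $(\cdot,\cdot)$ be a Hermitian form on $\C^{n+1}$ with one negative square, and let $\ip\cdot\cdot$ be its real part. Then $\CH$ is the quotient of the anti-de Sitter space $\{\ip xx=-1\}$ by $S^1$. Let $\tilde M$ be the Lorentzian submanifold lying over $M$. We identify vectors on $\CH$ with their horizontal lifts, so that $J$ is multiplication by $i$ and $T_x\tilde M=TM\oplus\R ix$. The shape operators of $\tilde M$ are given by
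\begin{equation}\label{lift}
\tilde S_\xi X=S_\xi X+\ip X{P\xi}\,ix\quad(X\in TM),\qquad \tilde S_\xi(ix)=-P\xi .
\end{equation}
Let $L$ be the unit normal bundle of $\tilde M$. It is a connected analytic manifold of dimension $2n$. We write its points as $(x,\xi)$ and regard $x$ and $\xi$ as maps $L\to\C^{n+1}$. Then
\begin{equation}\label{TL}
T_{(x,\xi)}L=\{(a,-\tilde S_\xi a+u): a\in T_x\tilde M,\ u\in\nu M\ominus\R\xi\}.
\end{equation}

\section{The ruled minimal submanifolds $W^{2n-k}_\varphi$}\label{ruled}

We need the rigidity theorem of Berndt and D\'{\i}az-Ramos \cite{BD09}, which was proved in \cite{BD06} for $\varphi=\pi/2$. In our normalization it reads as follows.

\begin{theorem}\label{rigid}
Let a connected submanifold of $\CH$ of codimension $k$ have normal bundle of constant K\"ahler angle $\varphi\in(0,\pi/2]$, that is, $|P\xi|=\sin(\varphi)|\xi|$ for all normal vectors $\xi$. Suppose that $Z$ is a unit vector field such that $Z$ and $JZ$ are tangent, and that $\II$ is the trivial symmetric bilinear extension of $\II(Z,P\xi)=\sin^2(\varphi)\xi$. Then the submanifold is holomorphically congruent to an open part of $W^{2n-k}_\varphi$.
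\end{theorem}

The aim of this section is to replace these hypotheses by one on the eigenvalues alone.

\begin{theorem}\label{ranktwo}
If the shape operators of the unit normals of $M$ have rank two, then $M$ is holomorphically congruent to an open part of some $W^{2n-k}_\varphi$.
\end{theorem}

Let $\pm\mu$, $\mu>0$, be the nonzero principal curvatures. In this section we pass to nonempty open subsets of $M$ whenever convenient.

\begin{lemma}\label{types}
At each point one of the following holds.
\begin{enumerate}
\item[(A)] There are a unit tangent vector $Z$ and a linear map $K\colon TM\to\nu M$ with $KZ=0$ and $KK^*=\mu^2\,\mathrm{id}$ such that $\II(X,Y)=\ip ZXKY+\ip ZYKX$.
\item[(B)] $k=2$, and there is a tangent plane $\Pi$ such that $\II(X,Y)=\mu\,\theta(X)\theta(Y)$. Here $\Pi$ and $\nu M$ are suitably identified with $\C$ by isometries, and $\theta$ is the orthogonal projection onto $\Pi$.
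\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit normal $\xi_1$ with unit eigenvectors $e_1,e_2$ for $\mu,-\mu$, and let $\xi\perp\xi_1$. Polarizing $S_\xi^3=\mu^2|\xi|^2S_\xi$ shows that the diagonal blocks of $S_\xi$ with respect to the eigenspaces of $S_{\xi_1}$ vanish. So $S_\xi$ is determined by $S_\xi e_1=ce_2+u$ and $S_\xi e_2=ce_1+v$, where $u,v\in\ker S_{\xi_1}$. Since $\rank S_\xi\leq2$, the vectors $u$ and $v$ are linearly dependent. The identities $\tr(S_{\xi_1}S_\xi^2)=0=\tr S_\xi^3$ give $|u|=|v|$ and $c\ip uv=0$. Thus $u=v=0$, or $c=0$ and $u=v$, or $c=0$ and $u=-v$. These three conditions are linear in $\xi$, so one of them holds for all $\xi\perp\xi_1$. The first gives (B). The other two give (A) with $Z=(e_1\pm e_2)/\sqrt2$.
\end{proof}

\begin{lemma}\label{noB}
Case {\rm(B)} does not hold on any nonempty open subset.
\end{lemma}

\begin{proof}
Assume that it does. Let $e_1,e_2$ and $\xi_1,\xi_2$ be local frames corresponding to $1,i\in\C$, and put $\fN=\ker\theta$. Define $\rho(X)=\ip{\nabla_X\xi_1}{\xi_2}-2\ip{\nabla_Xe_1}{e_2}$ and $C(X,Y)=-\theta(\nabla_XY_\fN)$, where $Y_\fN$ is the $\fN$-component of $Y$. Then
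\[
(\nabla_X\II)(Y,W)=\mu\bigl(i\rho(X)\theta(Y)\theta(W)+C(X,Y)\theta(W)+C(X,W)\theta(Y)\bigr).
\]

{\it Case 1: $n\geq3$.} Here $\fN\neq0$. Let $X,W\in\Pi$ and $U,U'\in\fN$. The Codazzi equation for $(X,U,U)$ is $-\mu C(U,U)\theta(X)=3\omega(X,U)NU$. As a function of $X$, the left side is complex linear and the right side has real rank at most one. So both vanish. Hence $C(U,U)=0$, and either $\omega(\Pi,\fN)=0$ or $N\fN=0$.

If $N\fN=0$ and $N\neq0$, then $\Pi\oplus\nu M=\nu M+J\nu M$ is complex. If $N=0$ on an open set, then $M$ is complex there and the shape operators anticommute with $J$, so $\Pi$ is complex. We may therefore assume in any case that $\omega(\Pi,\fN)=0$. The Codazzi equations for $(X,U,W)$ and $(X,U,U')$ become
\begin{align}
\mu\bigl(C(X,U)-i\rho(U)\theta(X)\bigr)\theta(W)&=\omega(X,W)NU,\label{B1}\\
\mu\,C(U,U')\theta(X)&=\omega(U,U')NX.\label{B2}
\end{align}
As before, both sides of \eqref{B1} vanish. So $N\fN=0$ or $J\Pi=\nu M$, and in both cases $\fN$ is complex. As $J$ is parallel, $C(U,U)=0$ implies $C(U,JU)=0$. Now \eqref{B2} gives $N=0$ and $C(U,U')=0$. Thus $J=\pm i$ on $\Pi$ and $C(X,JU)=\pm iC(X,U)$. Since $C(X,U)=i\rho(U)\theta(X)$ and $\rho$ is real, we get $C=0$. So $\fN$ is parallel and the plane spanned by $X$ and $U$ has sectional curvature $0$. By the Gau\ss\ equation this curvature is $-1$, a contradiction.

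{\it Case 2: $n=2$.} Put $w=\omega(e_1,e_2)$ and $\kappa=Ne_1\in\C$, so that $|\kappa|^2=1-w^2$. Let $\epsilon=\pm1$ be the orientation of $e_1,e_2,\xi_1,\xi_2$. Then $\omega(\xi_1,\xi_2)=\epsilon w$ and $Ne_2=-\epsilon i\kappa$. The Gau\ss\ and Ricci equations give
\begin{equation}\label{drho}
d\rho(e_1,e_2)=\epsilon(3w^2-1)-2-6w^2-6\mu^2<0.
\end{equation}
So we may assume that $\rho\neq0$ everywhere. The Codazzi equation for $(e_1,e_2,W)$ is
\[
-\mu\bigl(\rho(e_1)+i\rho(e_2)\bigr)\theta(W)=3wNW.
\]
Hence $\kappa\neq0$, $\epsilon=-1$ and $N=\kappa\theta$. We now view $\kappa$ as a tangent vector field. The vector field dual to $\rho$ is then $-3w\kappa/\mu$. Since $J$ is parallel, we have $(\nabla_XN)W=-2i\mu w\,\theta(X)\theta(W)$ and
\[
\grad w=-2\mu\,i\kappa,\qquad \nabla_X(i\kappa)=\rho(X)\kappa+2\mu wX .
\]
Therefore
\[
d\rho(e_1,e_2)=\frac3\mu\dv(w\,i\kappa)=-6+18w^2-\frac9{\mu^2}w^2(1-w^2).
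\]
Comparison with \eqref{drho} shows that $w$ satisfies a quartic equation with constant coefficients. So $\grad w=0$, which contradicts $\kappa\neq0$.
\end{proof}

We may now assume that (A) holds with smooth $Z$ and $K$. Put
\[
\fE=TM\ominus\R Z,\qquad \fN=\fE\cap\ker K,\qquad A=(JZ)^\top,\qquad a=\nabla_ZZ.
\]
For $X,Y\in\fE$ let $\beta(X,Y)=\ip{\nabla_XZ}Y$, and let $\Omega X$ be the $\fE$-component of $JX$. To a unit normal $\xi$ we associate the tangent vectors $\ell=K^*\xi$ and $p=N^*\xi$. We have
\[
(\nabla_X\II)(Y,W)=\ip{\nabla_XZ}YKW+\ip{\nabla_XZ}WKY+\ip ZY(\nabla_XK)W+\ip ZW(\nabla_XK)Y.
\]
Moreover $(\nabla_XK)Z=-K\nabla_XZ$, and $\ip{(\nabla_XK)\ell}\xi=0$ because $\mu$ is constant. For $X,Y\in\fE$, the Codazzi equation for $(X,Y,Y)$ and the $\xi$-components of those for $(Z,\ell,Z)$ and $(Z,Y,\ell)$ are thus
\begin{gather}
\bigl(2\beta(X,Y)-\beta(Y,X)\bigr)KY-\beta(Y,Y)KX=3\omega(X,Y)NY,\label{C1}\\
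2\beta(\ell,\ell)=3\ip A\ell\ip pZ,\label{C2}\\
\mu^2a+\ip a\ell\ell=\ip A\ell p_\fE+\ip pZ\Omega\ell+2\ip p\ell A,\label{C3}
\end{gather}
where $p_\fE$ is the $\fE$-component of $p$. The inner product of \eqref{C3} with $\ell$ is
\begin{equation}\label{C4}
2\mu^2\ip a\ell=3\ip A\ell\ip p\ell.
\end{equation}
Note that \eqref{C1} determines $\beta$ uniquely. Indeed, if its left side vanishes, then $\beta(Y,Y)=0$ because $\rank K\geq2$, and then $\beta(X,Y)KY=0$ for all $X,Y$.

\begin{lemma}\label{propor}
On some nonempty open subset there is a function $\gamma$ with $N=\gamma K$ on $\fE$.
\end{lemma}

\begin{proof}
By \eqref{C1} we have $\omega(X,Y)\ip pY=0$ for $X,Y\in\fE\ominus\R\ell$. So $p_\fE\wedge\ell=0$, or $\omega\wedge\ell=0$ on $\fE$. Both conditions are algebraic in $\xi$, so at each point one of them holds for all $\xi$. The first gives $N=\gamma K$ on $\fE$, since $K^*$ is injective and $k\geq2$. We may thus assume that the second holds everywhere.

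Contracting $\omega\wedge\ell=0$ with vectors in $\fN$ gives $\omega(\fN,\fE)=0$, that is, $J\fN\subset\R Z\oplus\nu M$. The rank of $\fN$ is the odd number $2n-2k-1$. Hence $\fN\neq0$ and $\rank\fE\geq n$. In particular, if $\omega$ vanishes on $\fE$, then $\fE$ is Lagrangian and $k=n-1$.

Suppose that $KA\neq0$. By \eqref{C4}, the quadratic form $\ip p\ell$ in $\xi$ is divisible by $|\xi|^2$, so it is constant on the unit sphere. For $U\in\fN$, equation \eqref{C3} shows that $\ip A\ell\ip pU$ is also constant there. As a product of two linear forms, it must vanish. Thus $NU=0$ and $J\fN=\R Z$. This gives $A\in\fN$, a contradiction.

So $A\in\fN$, and $a\in\fN$ by \eqref{C4}. Now \eqref{C3} splits into $\mu^2a=2\ip p\ell A$ and $\ip pZ\Omega\ell=0$. If $NZ\neq0$, then $\Omega=0$, so $\fE$ is Lagrangian and contains $JZ$, which is absurd. Hence $NZ=0$ and $A=JZ$. It follows that $\ip p\ell=c\mu^2$ and $a=2cA$ for some function $c$ on $M$.

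Assume first that $\omega=0$ on $\fE$ over an open set. Then $\beta=0$ and $\fN=\R A$. Consequently $\nabla_\ell A=JK\ell$, and the Gau\ss\ equation gives
\[
-(1+\mu^2)\ell=R(\ell,Z)Z=\nabla_\ell a=2\ell(c)A+2cJK\ell .
\]
As $\ell$ and $JK\ell$ are orthogonal to $A$, we get $(1+\mu^2)N\ell=2cK\ell$. Since $NA=0=KA$, the assertion follows.

Assume finally that $\omega\neq0$ on $\fE$. Then $\Omega\ell\neq0$, because $\omega\wedge\ell=0$. By \eqref{C2} we have $\beta(\ell,\ell)=0$. So \eqref{C1} with $Y=\ell$ shows that $N\ell\in\R\xi$, that is, $N\ell=cK\ell$. For $U\in\fN$ we obtain $0=\ip{JU}{J\ell}=c\mu^2\ip{NU}\xi$. This proves the assertion unless $c$ vanishes identically. To exclude this, polarize \eqref{C1} in $Y$ in the direction $A$:
\[
\bigl(2\beta(X,A)-\beta(A,X)\bigr)KY=\bigl(\beta(A,Y)+\beta(Y,A)\bigr)KX.
\]
Both coefficients must vanish, and hence $\nabla_AZ=0$. If $c=0$, then also $\nabla_ZZ=\nabla_ZA=0$, so $R(A,Z)Z=0$. But the Gau\ss\ equation gives $R(A,Z)Z=-4A$.
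\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
By Lemma \ref{propor} and \eqref{C1} we may assume that $N=\gamma K$ and $\beta=\gamma\omega$ on $\fE$. By \eqref{C2}, one of the linear forms $\ip A\ell$ and $\ip pZ$ in $\xi$ vanishes identically. So some unit normal annihilates both, and for this normal \eqref{C3} and \eqref{C4} give $a=2\gamma A$. Setting $\Omega Z=0$, we have
\begin{equation}\label{nablaZ}
\nabla_XZ=\gamma\,\Omega X+2\gamma\ip XZA\qquad(X\in TM).
\end{equation}
By the Gau\ss\ equation all planes containing $Z$ have negative curvature. Hence $Z$ is not parallel on any open set, and we may assume that $\gamma\neq0$.

For arbitrary $\xi$, equation \eqref{C3} now reads $\gamma\ip A\ell\ell=\ip pZ\Omega\ell$. The two sides are orthogonal, so both vanish, and $KA=0$. Multiplying
$0=\ip{JZ}{J\ell}=\ip A{\Omega\ell}+\gamma\mu^2\ip pZ$
by $\ip pZ$ gives $NZ=0$. Thus $A=JZ$, and $N=\gamma K$ on all of $TM$.

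Let $Y=\ell/\mu$. Then $|\Omega Y|^2=1-\gamma^2\mu^2$ and
$\ip{\nabla_YA}Y=\ip{J(\gamma\Omega Y+KY)}Y=-\gamma(|\Omega Y|^2+\mu^2)$.
From the Gau\ss\ equation and \eqref{nablaZ} we get
\[
-1-\mu^2=\ip{R(Y,Z)Z}Y=2\gamma\ip{\nabla_YA}Y+\gamma^2|\Omega Y|^2=-\gamma^2|\Omega Y|^2-2\gamma^2\mu^2.
\]
This is equivalent to $(\gamma^2-1)(\mu^2+|\Omega Y|^2)=0$. Changing the signs of $Z$ and $K$ if necessary, we obtain $K=-N$, that is, $K^*=P$. Therefore $|P\xi|=\mu$ and $\II(Z,P\xi)=\mu^2\xi$. Theorem \ref{rigid} applies with $\sin\varphi=\mu$.
\end{proof}

\section{Principal curvatures}\label{princurv}

We now bound the rank of the shape operators. As in M\"unzner's work on isoparametric hypersurfaces \cite{Mu80}, we use that the second fundamental form of a focal submanifold is linear in the normal vector. Here, however, only a single eigenvalue of $\tilde S_\xi$ is known to be constant.

Let $\mathcal C$ be the set of real numbers which are eigenvalues of $\tilde S_\xi$ at all points of $L$. It is finite and symmetric about zero. By analyticity it contains every number which is an eigenvalue throughout some nonempty open subset of $L$. A multiple principal curvature of $M$ has an eigenvector orthogonal to $P\xi$, so it belongs to $\mathcal C$ by \eqref{lift}.

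Let $\lambda\in\mathcal C$. We work on the open dense subset of $L$ where $E_\lambda=\ker(\lambda-\tilde S_\xi)$ has locally constant dimension. By \eqref{TL}, the map $\Phi=\xi+\lambda x$ has locally constant rank there, and its fibers have dimension $\dim E_\lambda$. Locally its image is a submanifold of $\C^{n+1}$ with tangent space
\[
\mathcal T=\im(\lambda-\tilde S_\xi)\oplus(\nu M\ominus\R\xi)=\mathcal V^\perp,\qquad\text{where }\ \mathcal V=\R x\oplus\R\xi\oplus E_\lambda .
\]
So $\mathcal V$ is constant along a local fiber. Comparing dimensions, we see that $x$ maps this fiber diffeomorphically onto an open subset of
\begin{equation}\label{quadric}
\{y\in\mathcal V:\ip yy=-1,\ \ip y\Phi=-\lambda\}.
\end{equation}

\begin{proposition}\label{nonzero}
We have $\mathcal C\subset\{0\}$. In particular, every nonzero principal curvature of $M$ is simple.
\end{proposition}

\begin{proof}
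Let $0\neq\lambda\in\mathcal C$ and $\lambda^*=(\lambda+\lambda^{-1})/2$. We claim that $\lambda^*\in\mathcal C$ and $\lambda^*\neq\lambda$. The subspaces $E_\lambda$ and $E_{-\lambda}$ of the Lorentzian space $T_x\tilde M$ are orthogonal and intersect trivially, so one of them is positive definite. By symmetry we may assume that $E_\lambda$ is positive definite and of constant dimension on an open set. Fix a point $(x,\xi)$ in this set.

For $y\in\mathcal V$ let $H_y(w,w')=-\ip y{D_ww'}$, where $D$ is the flat connection and $w,w'$ are vector fields on the image of $\Phi$. This is a symmetric form on $\mathcal T$ which depends linearly on $y$. Its determinant in a fixed basis is a homogeneous polynomial $F$ on $\mathcal V$. If $y$ is a section of $\mathcal V$ over an open subset of $L$, then
\[
H_y(d\Phi(Y),d\Phi(Y'))=\ip{dy(Y)}{d\Phi(Y')}.
\]
Taking $y=x$ and $Y=(0,u)$ shows that $\nu M\ominus\R\xi$ lies in the kernel of $H_x$. This space is nonzero since $k\geq2$. The same holds at every point of the fiber, so $F$ vanishes on an open subset of \eqref{quadric}. By homogeneity, $F$ vanishes on an open subset of the null cone of $Q(y)=\lambda^2\ip yy+\ip y\Phi^2$. For $v\in E_\lambda$ we have
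\[
Q(s\xi+tx+v)=(1+\lambda^2)s^2-2\lambda st+\lambda^2|v|^2 .
\]
So $Q$ is Lorentzian in at least three variables, and $F$ vanishes on the whole cone. In particular $F(\xi+\lambda^*x)=0$.

The operator $\lambda-\tilde S_\xi$ is invertible on $T_x\tilde M\ominus E_\lambda$. For $a,a'$ in this space and $u,u'\in\nu M\ominus\R\xi$ we have
\[
H_{\xi+tx}\bigl((\lambda-\tilde S_\xi)a+u,(\lambda-\tilde S_\xi)a'+u'\bigr)=\ip{(t-\tilde S_\xi)a}{(\lambda-\tilde S_\xi)a'}+\ip u{u'}.
\]
Thus $\lambda^*$ is an eigenvalue of $\tilde S_\xi$ on $T_x\tilde M\ominus E_\lambda$, which proves the claim.

It follows that $\lambda\neq\pm1$, and so $|\lambda^*|\in\mathcal C\cap(1,\infty)$. But $1<t^*<t$ for every $t>1$. Applying the claim to the least element of $\mathcal C\cap(1,\infty)$ gives a contradiction.
\end{proof}

For the principal curvature zero we follow a geodesic to infinity. If $e$ is a horizontal unit vector at $x$, we write $x_\tau=\cosh(\tau)x+\sinh(\tau)e$ and $e_\tau=x_\tau'$.

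\begin{lemma}\label{limit}
Suppose that $(x_\tau,\xi)$ is a curve in $L$ for small $\tau$, with $\xi$ constant. Let $\Lambda$ be a vector space of pairs $(a_\tau,b)$, where $a_\tau''=a_\tau$ and $b$ is constant. Suppose that, for small $\tau$, evaluation at $\tau$ maps $\Lambda$ isomorphically onto a subspace of $T_{(x_\tau,\xi)}L$ of codimension $m$. Then $\rank S_\xi\leq2m+2$.
\end{lemma}

\begin{proof}
By Proposition \ref{complete} we may assume that $M$ is complete. The curve consists of a horizontal geodesic and a parallel normal field, so it is defined for all $\tau$. By analyticity it is still given by the same formula, and the pairs $(a_\tau,b)$ remain tangent to $L$. Put $s=\exp\tau$. Then $x_\tau$, $e_\tau$ and $a_\tau$ are odd Laurent polynomials in $s$. In particular, evaluation is injective on $\Lambda$ for all but finitely many $s$. Since $(e_\tau,0)$ is tangent to $L$, we have $S_\xi e_\tau=0$.

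For $(a,b)\in T_{(x_\tau,\xi)}L$ put
\[
X=a+\ip a{ix_\tau}ix_\tau,\qquad y=b+\ip a{ix_\tau}i\xi+\ip b{ix_\tau}ix_\tau .
\]
These vectors are horizontal. Since $(ix_\tau,i\xi)$ is tangent to $L$, equations \eqref{lift} and \eqref{TL} give $y=-S_\xi X+u$ with $u\in\nu M\ominus\R\xi$. So $(a,b)\mapsto y$ maps the tangent space of $L$ onto the Euclidean space $\mathcal Y_s=\im S_\xi\oplus(\nu M\ominus\R\xi)$. The formula
\[
q(y,y')=\ip{S_\xi X}{X'}=-\ip a{y'}
\]
defines a symmetric form on $\mathcal Y_s$. Its nonzero eigenvalues are the reciprocals of the nonzero principal curvatures, and thus do not depend on $s$.

Let $W_s$ consist of the vectors $y$ which come from $\Lambda$ and are orthogonal to $ie_\tau$. This subspace has codimension at most $m+1$ in $\mathcal Y_s$ for large $s$. It lies in the fixed Euclidean space $(\C x\oplus\C e)^\perp$. For a pair in $\Lambda$, the vector $y$ is even in $s$ and $\ip y{ie_\tau}$ is odd. Linear algebra over the field $\R(s^2)$ therefore provides elements $(a_j,b_j)$ of $\Lambda\otimes\R(s^2)$ whose images $y_j$ form an orthogonal basis of $W_s$ for large $s$. After multiplication by powers of $s^2$, each $y_j$ has a finite nonzero limit as $s\to\infty$.

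The functions $q(y_j,y_l)=-\ip{a_j}{y_l}$ are rational, odd, and bounded as $s\to\infty$. So they tend to zero, and hence so does the norm of $q|_{W_s}$. On the other hand, $q$ is uniformly positive definite on a subspace of $\mathcal Y_s$ of dimension $\frac12\rank S_\xi$. For large $s$ this subspace meets $W_s$ trivially, which gives $\frac12\rank S_\xi\leq m+1$.
\end{proof}

\begin{corollary}\label{multiple}
If $M$ has a multiple principal curvature, then $\rank S_\xi\leq2$.
\end{corollary}

\begin{proof}
By Proposition \ref{nonzero} this principal curvature is zero. Choose a point of $L$ near which $\dim E_0$ is constant, and at this point a unit vector $e\in\ker S_\xi$ orthogonal to $P\xi$. Then $e\in E_0$, and we extend it to a local unit section of $E_0$. By \eqref{quadric}, the map $(x,\xi)\mapsto(\cosh(\tau)x+\sinh(\tau)e,\xi)$ takes a neighborhood of our point into $L$ for small $\tau$. Its differential provides a space $\Lambda$ as in Lemma \ref{limit} with $m=0$.
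\end{proof}

If zero is a simple principal curvature, let $e$ be a unit vector spanning $\ker S_\xi$ and put $\eta=\ip e{J\xi}$. Up to sign, $\eta$ is a smooth function on $L$.

\begin{corollary}\label{eta}
If zero is a simple principal curvature and $d>5$, then $|\eta|$ is bounded below on $L$ by a positive constant.
\end{corollary}

\begin{proof}
Otherwise, by Proposition \ref{complete}(c), we may assume that $\eta$ has a zero. The eigenvalue zero depends neither on the point nor on $\xi$. Its first variation therefore gives $\ip{(\nabla_X\II)(e,e)}\xi=0$ and $\II(e,e)=0$.

Consider the local flow on $L$ which moves $x$ with velocity $e$ and keeps $\xi$ parallel in the normal bundle. We differentiate $S_\xi e=0$ along this flow and use the Codazzi equation for $(e,X,e)$. This yields $S_\xi\nabla_ee=3\eta(Je)^\top$. Hence $\nabla_ee=\eta G$ with a smooth vector valued function $G$, and along the flow we have
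\[
x'=e,\qquad e'=x+\eta G,\qquad \xi'=-\eta\,ix,\qquad \eta'=\eta\ip G{J\xi}.
\]
So $\eta$ vanishes on the orbit through its zero, and this orbit is of the form $(x_\tau,\xi)$. Linearize the equations along it, with an initial vector in $\ker d\eta$. Then the variation of $\eta$ vanishes identically. The variations $a_\tau$ of $x$ and $b$ of $\xi$ thus satisfy $a_\tau''=a_\tau$ and $b'=0$. Lemma \ref{limit} applies with $m\leq1$ and gives $d-1\leq4$, a contradiction.
\end{proof}

Finally we record a topological restriction. It is a special case of the crossing rule of Friedland, Robbin and Sylvester \cite{FRS84}, and we include the short argument.

\begin{lemma}\label{crossing}
Suppose that $k\geq3$ and that all principal curvatures are simple. Then $d\neq5$. If $k$ is even, then $d$ is divisible by $\max\{8,2^{k/2}\}$.
\end{lemma}

\begin{proof}
Fix a point of $M$. Its normal sphere $S^{k-1}$ is simply connected, so for each principal curvature $\lambda>0$ there is a continuous unit eigenvector $e_\lambda(\xi)$ of $S_\xi$. Then $e_\lambda(-\xi)$ is an eigenvector of $S_\xi$ for $-\lambda$. Let $\mathcal L$ be the tautological line bundle over $\R P^{k-1}$. The vectors $e_\lambda(\xi)\pm e_\lambda(-\xi)$ split the trivial bundle of rank $d$ over $\R P^{k-1}$ into $\lfloor d/2\rfloor$ trivial line bundles, as many copies of $\mathcal L$, and one more line bundle if $d$ is odd. So $r\mathcal L$ is stably trivial for $r=\lfloor d/2\rfloor$ or $r=\lceil d/2\rceil$.

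By Adams \cite{Ad62}, the class of $\mathcal L$ in the reduced real $K$-theory of $\R P^{k-1}$ has order $2^f$. Here $f$ is the number of integers $0<j<k$ with $j\equiv0,1,2,4\pmod 8$. Hence $2^f$ divides $r$. Since $f\geq2$ and $f\geq k/2-1$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

It remains to exclude the situation of Corollary \ref{eta}, in which the operators $\tilde S_\xi$ are uniformly invertible. That completeness obstructs such a gap in the principal curvatures is in the spirit of the theorem of Smyth and Xavier \cite{SX87} for Euclidean hypersurfaces. Our argument is based on volume growth.

\begin{proposition}\label{growth}
Let $M$ be complete, with $k\geq3$ and $d\geq3$, and let zero be a simple principal curvature. Then $\inf_L|\eta|=0$.
\end{proposition}

\begin{proof}
Assume that $\inf_L|\eta|>0$. We make the metric of $\tilde M$ Riemannian by changing its sign on $\R ix$. On $L$ we use the complete metric $|a|^2+|u|^2$, in the notation of \eqref{TL}. By \eqref{lift}, $\det\tilde S_\xi$ is a nonzero constant multiple of $\eta^2$. Hence
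\[
d\xi\colon T_{(x,\xi)}L\to\{x,\xi\}^\perp
\]
is an isomorphism, and its inverse is uniformly bounded on horizontal vectors. In what follows, $C$ denotes various constants which do not depend on the points or on the radius $R$.

{\it Step 1: a slice of $L$.} Fix a null vector $\zeta\neq0$ in $\C^{n+1}$. At each $x$ there is a unique horizontal unit vector $v$ with $\C\zeta=\C(x+v)$. Up to sign it is the gradient of a Busemann function, so it has bounded covariant derivatives. Define
\[
z\colon L\to\C,\qquad z=\frac{(\xi,\zeta)}{(x,\zeta)}=-(\xi,v).
\]
By Proposition \ref{complete}(a), the covariant derivatives of $z$ are bounded. We have $dz=-(d\xi-z\,dx,x+v)$, and $v$ and $iv$ lie in the image of $d\xi$ up to errors of size at most $|z|$. So there is $\delta>0$ such that $dz$ has a uniformly bounded right inverse on $\{|z|\leq\delta\}$. Thus $\Sigma=z^{-1}(0)$ is a closed submanifold of codimension two. Lifting radial segments of $\C$ orthogonally to the fibers of $z$ gives a retraction of $\{|z|\leq\delta\}$ onto $\Sigma$. By Gronwall's inequality its differential is bounded.

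{\it Step 2: lifting paths to $\Sigma$.} On each normal space $z$ is a real linear map to $\C$. Its kernel is nonzero because $k\geq3$. So $\Sigma$ projects onto $M$. Fix $p_0\in\Sigma$ over a point $o\in M$. We claim that each point of the intrinsic ball $B_R(o)\subset M$ lies below the endpoint of a path in $\Sigma$ which starts at $p_0$ and has length at most $C(R+1)$.

Divide a minimizing geodesic from $o$ into pieces of length at most $\delta/\sup|dz|$. Along one piece we lift horizontally and keep $\xi$ parallel. If we start in $\Sigma$, we stay in $\{|z|\leq\delta\}$. At the end of the piece choose a unit normal $\xi_0$ in the kernel of $z$ with $\ip\xi{\xi_0}\geq0$, and rotate $\xi$ to $\xi_0$ along the shorter great circle arc. This arc has length at most $\pi/2$, and $|z|$ does not increase along it. Repeating the procedure and applying the retraction proves the claim.

{\it Step 3: $\Sigma$ has linear growth.} The space $(\C\zeta)^\perp/\C\zeta$ is Euclidean of dimension $2n-2$. Let $\Psi\colon\Sigma\to S^{2n-3}$ be the map $\xi\bmod\C\zeta$ into its unit sphere. This sphere is simply connected, since $n\geq3$. At a point of $\Sigma$ we have
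\begin{equation}\label{TSigma}
d\xi(T\Sigma)=\{x,\xi,\zeta,i\zeta\}^\perp=\R\,i(x+v)\ \oplus\ \bigl((\C x\oplus\C v)^\perp\ominus\R\xi\bigr).
\end{equation}
The first summand corresponds to $\ker d\Psi$, and the second projects isometrically onto the tangent space of the sphere. So $\Psi$ is a submersion with one-dimensional fibers. The second summand in \eqref{TSigma} defines a connection for $\Psi$ whose lifting operator is bounded and has bounded covariant derivative. In particular, paths in the sphere can be lifted over their whole length, and lifting increases lengths by at most a constant factor.

Let $\Gamma$ be the fiber of $\Psi$ through $p_0$. Suppose that two points of $\Gamma$ are joined by a path in $\Sigma$ of length at most $l$. The image of this path under $\Psi$ is a loop of bounded length. It can be contracted, with fixed base point, by a homotopy whose Lipschitz constant is bounded in terms of $l$. Lifting the homotopy by means of the connection deforms the path into one in $\Gamma$ with the same endpoints. By Gronwall's inequality, the length of the new path is bounded in terms of $l$.

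Now take a path in $\Sigma$ from $p_0$ of length at most $C(R+1)$, and subdivide it by points $p_j$ into arcs of length at most one. Join each $p_j$ to a point $q_j\in\Gamma$ by lifting a minimizing geodesic of the sphere. By the previous paragraph, consecutive points $q_j$ are at bounded distance along $\Gamma$. So the endpoint of our path lies within distance $C$ of the arc of $\Gamma$ of radius $C(R+1)$ about $p_0$.

{\it Step 4: conclusion.} The projection $L\to M$ does not increase distances. By Steps 2 and 3, $B_R(o)$ is covered by at most $C(R+1)$ balls of radius $C$. As $M$ has bounded curvature, the volume $V(R)$ of $B_R(o)$ is at most $C(R+1)$.

On the other hand, let $r$ be the distance from $o$ in $\CH$. Since $M$ is minimal and $\CH$ is a Hadamard manifold, we have $\Delta r^2\geq2d$ on $M$. As $r\leq R$ on $B_R(o)$, the divergence theorem gives $d\cdot V(R)\leq RV'(R)$ for almost all $R$. So $V(R)/R^d$ is nondecreasing, which contradicts $d\geq3$.
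\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{complete} we may assume that $M$ is complete. The rank of $S_\xi$ is even. If it is zero, then $M$ is totally geodesic and (a) holds. If it is two, then (b) holds by Theorem \ref{ranktwo}. The restrictions on $k$ and $\varphi$ in (b) are the conditions for $\C^{n-1}$ to contain a $k$-dimensional subspace of constant K\"ahler angle $\varphi>0$, see \cite{BB01}.

Suppose that $\rank S_\xi\geq4$. Then $d\geq4$, and all principal curvatures are simple by Corollary \ref{multiple}. If $k$ is even, this rules out (i) and (ii), and Lemma \ref{crossing} rules out (iii). So $k\geq3$ and $d$ are odd, and zero is a simple principal curvature. Lemma \ref{crossing} gives $d\geq7$. Now Corollary \ref{eta} contradicts Proposition \ref{growth}.
\end{proof}

\end{document}
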